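\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Jump}{\operatorname{Jump}}

\begin{document}

\title[Prescribing Norms in All Finite Dimensions]{Prescribing the Norms of an Element of a $C^*$-algebra in All Finite Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{46L05; 22D10; 22D25}

\keywords{RFD, finite-dimensional representations, group $C^*$-algebras}

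\begin{abstract}
For an arbitrary $C^*$-algebra, we determine which sequences occur as the norms of a single element in the representations of dimension at most $n$, for $n=1,2,\ldots$. This solves a problem of Courtney and Shulman and refines their characterization of the $C^*$-algebras in which every element attains its norm in finite dimension. The only constraint on a bounded nondecreasing sequence is that its set of jumps belong to a certain ideal of subsets of $\N$. We describe this ideal through the topology of the spectrum, and we classify the ideals that arise. For the full $C^*$-algebra of a finitely generated group, we show that jumps can be prescribed freely at all degrees of irreducible characters of finite quotients. For free groups and finitely generated amenable groups, it follows that jumps can be prescribed at all dimensions of irreducible representations. We construct a finitely generated group for which this last statement fails.
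\end{abstract}

\maketitle

\section{Introduction}

For an element $a$ of a $C^*$-algebra $A$, let $\|a\|_n$ be the supremum of $\|\pi(a)\|$ over the representations $\pi$ of dimension at most $n$. The algebra is {\it residually finite-dimensional} (RFD) exactly when $\|a\|_n\to\|a\|$ for every $a$. This paper is about the ways in which the limit can be approached.

The basic example is the full $C^*$-algebra $C^*(\mathbb F_r)$ of a free group, which is RFD by a theorem of Choi \cite{C}. Fritz, Netzer and Thom \cite{FNT} showed that for $a$ in the group algebra, $\|a\|_n$ reaches $\|a\|$ after finitely many steps. Thom \cite{Th} showed that for suitable nontrivial words $w$, the number $\|1-w\|_n$ stays close to $0$ for as long as one wishes.

Courtney and Shulman \cite[Theorem 4.4]{CS} proved that every element of $A$ attains its norm in finite dimension if and only if $A$ is {\it FDI}, that is, has only finite-dimensional irreducible representations. They then posed the problem of describing the set $\Lambda(A)$ of all sequences $(\|a\|_n)$. Using the projectivity of AF-telescopes \cite{LP}, they showed that the eventually constant sequences which jump only at dimensions of irreducible representations all occur \cite[Theorem 5.1]{CS}. When $A$ is RFD but not FDI, they could prescribe $\|a\|$ together with finitely many terms of a suitable subsequence \cite[Theorem 5.7]{CS}. These results do not prescribe infinitely many distinct values, and to our knowledge the problem has remained open even for $C^*(\mathbb F_2)$.

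In Section \ref{sec:main}, we solve the problem for every $C^*$-algebra (Theorem \ref{main} and Corollary \ref{full}). Let $0=\lambda_0\le\lambda_1\le\cdots$ be a bounded sequence, and suppose that $A$ has an $n$-dimensional irreducible representation whenever $\lambda_n>\lambda_{n-1}$. Then $(\lambda_n)\in\Lambda(A)$ if and only if the following holds.
\begin{quote}
There is a compact set of infinite-dimensional irreducible representations, each neighborhood of which contains an $n$-dimensional one for all but finitely many $n$ with $\lambda_n>\lambda_{n-1}$.
\end{quote}
We also determine the possible values of $\|a\|$. The three results of \cite{CS} quoted above are consequences.

Thus $\Lambda(A)$ is encoded by an ideal $\J(A)$ of subsets of $\N$, namely the sets on which jumps are permitted. In Section \ref{sec:ideals}, we show that every ideal of subsets of $\N$ arises in this way, and that the ones which come from separable algebras are exactly those with a monotone cofinal family indexed by $\N^\N$ (Theorem \ref{ideals}).

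In Section \ref{sec:groups}, we turn to a finitely generated group $G$. We prove that the set of all degrees of irreducible characters of finite quotients of $G$ belongs to $\J(C^*(G))$ (Theorem \ref{finite}). In particular, {\it every} bounded nondecreasing sequence of nonnegative numbers is $(\|a\|_n)$ for some $a\in C^*(\mathbb F_2)$. If $G$ is amenable or has property (T), then jumps can be prescribed at all dimensions of irreducible representations (Corollary \ref{classes}). This suggests that the same might hold for every finitely generated group. In Section \ref{sec:example}, we show that it does not (Theorem \ref{counter}).

Two other earlier results are close to Section \ref{sec:main}. Kirchberg \cite{Ki} identified the functions $\pi\mapsto\|\pi(a)\|$ with the Dini functions on the primitive ideal space. His theorem turns the existence of elements into the existence of functions, but does not address the dimension. Nistor and Prudhon \cite{NP} characterized the families of representations of a separable $C^*$-algebra on which all norms are attained. We construct our elements directly and use neither result. The integrality argument of Section \ref{sec:groups} is in the spirit of L\"uck's approximation theorem \cite{Lu}, and the group of Section \ref{sec:example} is modeled on a construction of B.~H.~Neumann \cite{N}.

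\section{Preliminaries}

\subsection{The Spectrum}
We write $\hat A$ for the space of equivalence classes of nonzero irreducible representations of $A$. Its open sets are the sets $\{\pi:\pi(I)\neq0\}$, where $I$ is a closed ideal. Compact spaces need not be Hausdorff. For $a\in A$, the function $\pi\mapsto\|\pi(a)\|$ is lower semicontinuous on $\hat A$, it attains the value $\|a\|$ if $a\ne0$, and the set $\{\pi:\|\pi(a)\|\ge t\}$ is compact for $t>0$ \cite[Section 3.3]{D}.

Put $\|a\|_0=0$, and let
\[
J_n=\{a\in A:\|a\|_n=0\},\qquad J_\infty=\bigcap_nJ_n.
\]
Then $A=J_0\supseteq J_1\supseteq\cdots$ are closed ideals and $\|a\|_n=\|a+J_n\|$. An irreducible representation vanishes on $J_n$ if and only if its dimension is at most $n$ \cite[3.6.3]{D}. The algebra $A$ is RFD if and only if $J_\infty=0$. We write $D(A)\subseteq\N=\{1,2,\ldots\}$ for the set of finite dimensions of irreducible representations of $A$.

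\subsection{Jump Sets}
Call $\lambda=(\lambda_n)_{n\in\N}$ {\it admissible} if it is a bounded nondecreasing sequence of nonnegative numbers. With the convention $\lambda_0=0$, put
\[
\Jump(\lambda)=\{n\in\N:\lambda_n>\lambda_{n-1}\}.
\]
We define
\begin{align*}
\Lambda(A)&=\{(\|a\|_n)_{n\in\N}:a\in A\},\\
\J(A)&=\{S\subseteq\N:S\subseteq\Jump(\lambda)\text{ for some }\lambda\in\Lambda(A)\}.
\end{align*}
Every member of $\J(A)$ is contained in $D(A)$. In \cite{CS}, the seminorms are written $\|\cdot\|_{\M_n}$ and the sequences are indexed by $D(A)$ only, which carries the same information. A {\it set ideal} is a nonempty family of subsets of $\N$ that is closed under subsets and finite unions. We allow the family of all subsets.

\section{A Characterization of Norm Sequences}\label{sec:main}

We first construct an element that peaks on a given family of seminorms and falls short in every finite dimension. The lemma will be applied to three different families.

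\begin{lemma}\label{peak}
Let $\X$ be a compact space, and let $(\nu_x)_{x\in\X}$ be nonzero $C^*$-seminorms on $A$ such that $x\mapsto\nu_x(a)$ is lower semicontinuous for every $a$. Assume the following.
\begin{enumerate}
\item[$(*)$] If no $\nu_x$ vanishes on the closed ideal $I$, then for every $k$, no $\nu_x$ vanishes on $I\cap J_k$.
\end{enumerate}
Then there is a positive contraction $b\in A$ with $\nu_x(b)=1$ for all $x\in \X$ and $\|b\|_k<1$ for all $k\in\N$.
\end{lemma}

\begin{proof}
We construct hereditary subalgebras $A=H_0\supseteq H_1\supseteq\cdots$ on which no $\nu_x$ vanishes, and positive contractions $u_k\in J_k$ such that $u_k$ acts as a unit on $H_k$.

Suppose $H_{k-1}$ is given, and let $I$ be the closed ideal it generates. No $\nu_x$ vanishes on $H_{k-1}\cap J_k$. Indeed, this subalgebra contains $yzz^*y^*$ for all $y\in H_{k-1}$ and $z\in J_k$. A seminorm vanishing on it would therefore vanish on $H_{k-1}J_k$, and hence on $\overline{IJ_k}=I\cap J_k$, contrary to $(*)$. By compactness and semicontinuity, there are $\epsilon>0$ and a finite sum $z$ of positive elements of $H_{k-1}\cap J_k$ with $\nu_x(z)>\epsilon$ for all $x$. Put
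\[
y_k=(z-\epsilon)_+,\qquad H_k=\overline{y_kAy_k},\qquad u_k=\min(z/\epsilon,1).
\]
Then $\nu_x(y_k)>0$ for all $x$ and $u_ky_k=y_k$, which completes the induction.

Let $b=\sum_{j\ge1}2^{-j}u_j$. Since $u_j\in J_k$ for $j\ge k$, we have $\|b\|_k<1$. On the other hand,
\[
\Big(\sum_{j\le k}2^{-j}u_j\Big)y_k=(1-2^{-k})y_k,
\]
so $\nu_x(b)\ge1-2^{-k}$ for all $x$ and $k$.
\end{proof}

Kernels of irreducible representations are prime. Hence the lemma applies to the seminorms $\|\pi(\cdot)\|$ for $\pi$ in any compact set of infinite-dimensional irreducible representations.

\begin{theorem}\label{main}
For a $C^*$-algebra $A$ and a set $S\subseteq D(A)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $S\in\J(A)$.
\item[(ii)] There is a compact set $K\subseteq\hat A$ of infinite-dimensional representations such that every open set $U\supseteq K$ contains an $n$-dimensional representation for all but finitely many $n\in S$.
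\item[(iii)] There are a positive contraction $b\in A$ with $\|b\|_k<1$ for all $k$, and irreducible representations $\pi_n$ of dimension $n$ for $n\in S$, such that $\|\pi_n(b)\|\to1$ as $n\to\infty$ in $S$.
\item[(iv)] For every admissible $\lambda$ with $\Jump(\lambda)\subseteq S$, there is a positive $a\in A$ such that $\|a\|_n=\lambda_n$ for all $n$ and $\|a\|=\sup_n\lambda_n$.
\end{enumerate}
\end{theorem}

For finite $S$, conditions (ii) and (iii) hold with $K=\emptyset$ and $b=0$.

\begin{proof}
To show that (i) implies (ii), we may assume that $S$ is infinite. Choose $a$ whose sequence jumps at every $n\in S$, and put $\ell=\sup_n\|a\|_n$. Then $\|a\|_n<\ell$ for all $n$, so the compact set
\[
K=\{\pi\in\hat A:\|\pi(a)\|\ge\ell\}
\]
consists of infinite-dimensional representations. Let $U=\{\pi:\pi(I)\ne0\}$ contain $K$. If $a\notin I$, the norm of $a+I$ is attained at a point outside $U$. So in any case $\|a+I\|<\ell$. For $n\in S$, choose an irreducible representation $\pi_n$ of $A/J_n$ with $\|\pi_n(a)\|=\|a\|_n$. Its dimension is exactly $n$, because $\|a\|_n>\|a\|_{n-1}$. For large $n$ we have $\|\pi_n(a)\|>\|a+I\|$, and so $\pi_n\in U$.

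If (ii) holds, Lemma \ref{peak} gives a positive contraction $b$ with $\|b\|_k<1$ for all $k$ and $\|\pi(b)\|=1$ on $K$. For each $t<1$, the set $\{\pi:\|\pi(b)\|>t\}$ is open and contains $K$. Hence $\sup\{\|\pi(b)\|:\pi\in\hat A,\ \dim\pi=n\}$ tends to $1$ along $S$, which gives (iii).

Now assume (iii), and let $\xi_n$ be a unit eigenvector for the largest eigenvalue of $\pi_n(b)$. We claim that for every $k\in\N$ there is a positive contraction $e_k$ with
\begin{equation}\label{ek}
e_k\in J_{k-1},\qquad \pi_n(e_k)\xi_n=\xi_n\quad\text{for all }n\in S\text{ with }n\ge k.
\end{equation}
Choose a continuous $f:[0,1]\to[0,1]$ that is $0$ on $[0,\|b\|_{k-1}]$ and is $1$ near $1$. Then $u=f(b)$ lies in $J_{k-1}$, and the set
\[
F=\{n\in S:n\ge k,\ \pi_n(u)\xi_n\neq\xi_n\}
\]
is finite. The $\pi_n$ with $n\in F$ restrict to inequivalent irreducible representations of $J_{k-1}$, so their sum maps $J_{k-1}$ onto $\bigoplus_{n\in F}\M_n$. Choose a positive contraction $h\in J_{k-1}$ with $\pi_n(h)=1$ for $n\in F$. Computing in the unitization, we see that
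\[
e_k=1-(1-u)(1-h)(1-u)
\]
is a positive contraction satisfying \eqref{ek}.

Given $\lambda$ as in (iv), put
\[
a=\sum_{k\ge1}(\lambda_k-\lambda_{k-1})e_k.
\]
The series converges absolutely and $\|a\|\le\sup_n\lambda_n$. The terms with $k>n$ lie in $J_n$, so $\|a\|_n\le\lambda_n$. If $\lambda_n>0$, let $m$ be the largest element of $S$ with $m\le n$. By \eqref{ek},
\[
\|a\|_n\ge\langle\pi_m(a)\xi_m,\xi_m\rangle\ge\lambda_m=\lambda_n.
\]
This proves (iv). Finally, (iv) gives (i) when applied to $\lambda_n=\sum_{k\in S,\,k\le n}2^{-k}$.
\end{proof}

By (ii), $\J(A)$ is a set ideal whose union is $D(A)$. Also $\J(A/I)\subseteq\J(A)$ for every closed ideal $I$, since the spectrum of $A/I$ is a subspace of $\hat A$. We can now list all possible values of the finite-dimensional norms and the norm together.

\begin{corollary}\label{full}
Let $\lambda$ be admissible and let $\mu\ge0$. There is $a\in A$ with $\|a\|_n=\lambda_n$ for all $n$ and $\|a\|=\mu$ if and only if both of the following hold:
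\begin{enumerate}
\item[(a)] $\Jump(\lambda)$ is a subset of $D(A)$ satisfying condition {\rm(ii)} of Theorem \ref{main}.
\item[(b)] $\mu\ge\sup_n\lambda_n$, with equality if $A$ is RFD.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{main} gives necessity, as well as sufficiency when $\mu=\sup_n\lambda_n$. If $A$ is not RFD, take $a$ from Theorem \ref{main}(iv) and $0\ne z\in J_\infty$. The elements $a+tz$, $t\ge0$, have the same sequence as $a$, and their norms take every value in $[\|a\|,\infty)$.
\end{proof}

\begin{corollary}\label{infinite}
The set ideal $\J(A)$ has an infinite member if and only if $A/J_\infty$ is not FDI. In that case there are $M_1<M_2<\cdots$ such that every admissible sequence equals $(\|a\|_{M_k})_{k\in\N}$ for some positive $a\in A$ with $\|a\|=\sup_k\|a\|_{M_k}$.
\end{corollary}

\begin{proof}
Since $\Lambda(A)=\Lambda(A/J_\infty)$, we may assume for the first assertion that $A$ is RFD. If $A$ is FDI, then $K$ is empty in Theorem \ref{main}(ii), so $S$ is finite. Otherwise, apply Lemma \ref{peak} to a single infinite-dimensional irreducible representation. We obtain $b$ with $\|b\|_k<1=\|b\|=\sup_k\|b\|_k$, and this sequence has infinitely many jumps. For the second assertion, enumerate an infinite member of $\J(A)$ and use Theorem \ref{main}(iv).
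\end{proof}

\begin{remark}
Corollary \ref{infinite} extends \cite[Theorem 5.7]{CS} from finite to infinite sequences. Together with Corollary \ref{full}, it also recovers the theorem that all elements attain their norm in finite dimension exactly when $A$ is FDI. Note that the criterion for all sequences in $\Lambda(A)$ to be eventually constant involves $A/J_\infty$ rather than $A$. The example $\C\oplus\mathbb K(\ell^2)$ shows that the last assertion of \cite[Corollary 5.4]{CS} should be read for RFD algebras.
\end{remark}

\section{A Characterization of Jump Ideals}\label{sec:ideals}

By Theorem \ref{main}, $\Lambda(A)$ consists of the admissible $\lambda$ with $\Jump(\lambda)\in\J(A)$. To know all the possibilities for $\Lambda(A)$, it remains to find the set ideals that occur. Order $\N^\N$ pointwise. An {\it $\N^\N$-base} of a set ideal $\I$ is a family $(S_g)_{g\in\N^\N}$ in $\I$ such that $S_g\subseteq S_h$ whenever $g\le h$, and every member of $\I$ is contained in some $S_g$.

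\begin{theorem}\label{ideals}
Every set ideal $\I$ equals $\J(A)$ for some RFD $C^*$-algebra $A$. Moreover, the following are equivalent:
\begin{enumerate}
\item[(i)] $\I=\J(A)$ for a separable RFD $C^*$-algebra $A$.
\item[(ii)] $\I=\J(A)$ for a separable $C^*$-algebra $A$.
\item[(iii)] $\I$ has an $\N^\N$-base.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\overline\N=\N\cup\{\infty\}$, and regard $\M_n$ as the upper left corner of $\M_\infty:=\mathbb K(\ell^2)$. Given a locally compact Hausdorff space $X$ and a lower semicontinuous function $d:X\to\overline\N$, put
\[
A(X,d)=\{f\in C_0(X,\M_\infty):f(x)\in\M_{d(x)}\text{ for all }x\}.
\]
By semicontinuity, evaluation at $x$ maps this algebra onto $\M_{d(x)}$. Its spectrum is therefore $X$ \cite[Section 10.4]{D}, with $x$ having dimension $d(x)$. It is RFD if $\{d<\infty\}$ is dense.

For the first assertion, let $X$ be the disjoint union of the closures $\overline S\subseteq\overline\N$ of all $S\in\I$, and let $d$ be the inclusion on each piece. A compact set meets only finitely many pieces, and the pieces are open. So Theorem \ref{main}(ii) gives $\J(A(X,d))=\I$.

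To show that (iii) implies (i), let $(S_g)$ be an $\N^\N$-base. If all members of $\I$ are finite, take the discrete space $X=\bigcup\I$ with $d(n)=n$. Otherwise fix an infinite set $M=\{m_1<m_2<\cdots\}\in\I$. Let $Y=\overline\N^{\,\N}$, let $Y_n$ be the closure in $Y$ of $\{g\in\N^\N:n\in S_g\}$, and put
\[
X=(Y\times\{\infty\})\cup\bigcup_{n\in\N}(Y_n\times\{n\}).
\]
This is a closed subset of the compact metrizable space $Y\times\overline\N$. Define $d(y,n)=n$ for $n\in\N$. Let $d(y,\infty)=\infty$ if $y\in\N^\N$, and let $d(y,\infty)=m_k$ if the first infinite coordinate of $y$ is the $k$th. Each set $\{d\le c\}$ is closed and $\{d<\infty\}$ is dense. Thus $A=A(X,d)$ is separable and RFD.

For $n\in S_g$, the points $(g,n)$ lie in $X$ and tend to $(g,\infty)$ as $n\to\infty$. Hence $S_g\in\J(A)$, and $\I\subseteq\J(A)$. Conversely, let $S\in\J(A)$ and take $K$ as in Theorem \ref{main}(ii). There are $x_n\in X$ for $n\in S$ with $d(x_n)=n$ and with all cluster points in $K\subseteq\N^\N\times\{\infty\}$. For $n\in S\setminus M$ we have $x_n=(y_n,n)$ with $y_n\in Y_n$. Choose $g_n\in\N^\N$ within distance $1/n$ of $y_n$ such that $n\in S_{g_n}$. All cluster points of $(g_n)$ in $Y$ lie in $\N^\N$, so the $g_n$ have a pointwise upper bound $g\in\N^\N$. Then $S\subseteq M\cup S_g$, and $S\in\I$.

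It remains to show that (ii) implies (iii). Choose an increasing approximate unit $(u_{k,m})_{m\in\N}$ for each $J_k$. Let $S_g$ be the set of $n$ for which some vector state $\varphi_n$ of an $n$-dimensional irreducible representation satisfies
\[
\varphi_n(u_{k,g(k)})\ge1-1/k\qquad\text{for }1\le k<n.
\]
This family is monotone in $g$. Given $S\in\J(A)$, take the elements $e_k$ of \eqref{ek} and choose $g$ with $\|u_{k,g(k)}e_{k+1}-e_{k+1}\|\le1/k$. The vectors $\xi_n$ then show that $S\subseteq S_g$.

We must check that $S_g\in\J(A)$, and we may assume that $S_g$ is infinite. Let $\X$ be the weak$^*$ compact set of cluster points of $(\varphi_n)_{n\in S_g}$. Every $\varphi\in\X$ is a state whose restriction to each $J_k$ has norm one, so each $J_k$ acts nondegenerately in the GNS representation $\pi_\varphi$. Hence the seminorms $\|\pi_\varphi(\cdot)\|$ satisfy $(*)$. They are lower semicontinuous in $\varphi$ on the whole state space, because
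\[
\|\pi_\varphi(a)\|^2=\sup\{\varphi(x^*a^*ax)/\varphi(x^*x):x\in A,\ \varphi(x^*x)>0\}.
\]
Take $b$ from Lemma \ref{peak}. Semicontinuity forces $\|\pi_{\varphi_n}(b)\|\to1$, so $S_g$ satisfies Theorem \ref{main}(iii).
\end{proof}

For example, some separable RFD algebra has irreducible representations of every finite dimension, while a sequence belongs to $\Lambda(A)$ exactly when it is admissible and all but finitely many of its jumps are at powers of $2$. So the passage to a subsequence in Corollary \ref{infinite} cannot be avoided.

\section{Finitely Generated Groups}\label{sec:groups}

Throughout this section, $G$ is a finitely generated discrete group and $A=C^*(G)$. We write $D(G)$ for $D(A)$, and $D_{\rm fin}(G)$ for the set of dimensions of irreducible representations with finite image.

We use three facts about polynomial identities. The standard polynomial
\[
s_{2k}(x_1,\ldots,x_{2k})=\sum_\sigma\operatorname{sgn}(\sigma)\,x_{\sigma(1)}\cdots x_{\sigma(2k)}
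\]
vanishes on $\M_n$ if and only if $n\le k$ \cite{AL}. A semiprime ring that satisfies $s_{2k}$ and whose center is a field is simple \cite{R}. A simple unital ring that satisfies $s_{2k}$ is finite-dimensional over its center \cite{Kap}.

\begin{lemma}\label{PI}
For every $k\in\N$, the closed ideal $J_k$ is generated by a single element $c_k\in\Z G$.
\end{lemma}

\begin{proof}
Let $W_m$ be the ball of radius $m$ for a finite generating set, and put
\[
z_m=\sum_{w\in W_m^{2k}}s_{2k}(w)^*s_{2k}(w)\in\Z G\cap J_k.
\]
Suppose that no $z_m$ generates $J_k$. Then there are irreducible representations $(\pi_m,\mathcal H_m)$ of dimension greater than $k$, possibly infinite, with $\pi_m(z_m)=0$.

Fix a free ultrafilter $\omega$ on $\N$. The algebraic ultraproduct $\prod_\omega B(\mathcal H_m)$ is a $*$-algebra over the field $F=\prod_\omega\C$. Let $R$ be the $F$-span of the elements $(\pi_m(g))_m$, $g\in G$. By multilinearity, $R$ satisfies $s_{2k}$. It is semiprime, since it is closed under $*$ and $x^*x=0$ implies $x=0$. A central element of $R$ commutes with the finitely many generators. Its $m$th coordinate therefore commutes with $\pi_m(G)$, and is a scalar, for $\omega$-almost all $m$. Thus the center of $R$ is $F$, and $\dim_FR<\infty$.

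Choose $r$ such that the image of $W_r$ spans $R$. For $\omega$-almost all $m$ we have $\pi_m(W_{r+1})\subseteq\operatorname{span}\pi_m(W_r)$, and hence $\pi_m(\C G)=\operatorname{span}\pi_m(W_r)$. For such an $m\ge r$, the algebra $\pi_m(\C G)$ is a full matrix algebra satisfying $s_{2k}$. So $\dim\pi_m\le k$, a contradiction.
\end{proof}

\begin{theorem}\label{finite}
For every finitely generated group $G$, we have $D_{\rm fin}(G)\in\J(C^*(G))$.
\end{theorem}

\begin{proof}
Call a $C^*$-seminorm $\nu$ on $A$ {\it integral} if $\nu(c)\notin(0,1)$ for all $c\in\Z G$. Let $\X$ be the set of integral seminorms that vanish on none of the $J_k$. By Lemma \ref{PI}, an integral $\nu$ belongs to $\X$ if and only if $\nu(c_k)\ge1$ for all $k$. Hence $\X$ is closed in the space of all $C^*$-seminorms on $A$, which is compact under pointwise convergence.

We verify $(*)$. Suppose that $\nu\in\X$ vanishes on $I\cap J_k$, and define
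\[
\nu'(a)=\sup\{\nu(ax):x\in J_k,\ \|x\|\le1\}.
\]
This is the norm of $a$ as a multiplier of the image of $J_k$ in $A/\ker\nu$, so it is a $C^*$-seminorm. It vanishes on $I$. It agrees with $\nu$ on $J_k$, so it vanishes on none of the $J_j$. Thus $(*)$ follows once we show that $\nu'$ is integral.

Let $c\in\Z G$ satisfy $\nu'(c)<1$. For $g\in G$ and $N\in\N$,
\[
\nu\big((c^*c)^Ngc_k\big)\le\nu'(c)^{2N}\|c_k\|.
\]
The element on the left belongs to $\Z G$, so its seminorm is $0$ for large $N$. Functional calculus in $A/\ker\nu$ now gives $\nu(cgc_k)=0$. The elements $gc_kg'$ with $g,g'\in G$ span a dense subspace of $J_k$. Hence $\nu$ vanishes on $cJ_k$, and $\nu'(c)=0$, as required.

Let $b$ be the element that Lemma \ref{peak} provides for $\X$. For $n\in D_{\rm fin}(G)$, choose an $n$-dimensional irreducible representation $\pi_n$ of a finite quotient of $G$. It has finitely many Galois conjugates $\pi_n^\sigma$, and we realize each as a unitary irreducible representation of dimension $n$. Put
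\[
\nu_n(a)=\max_\sigma\|\pi_n^\sigma(a)\|.
\]
For $c\in\Z G$, the eigenvalues of all the matrices $\pi_n^\sigma(c^*c)$ form a Galois invariant set of algebraic integers. Either they are all zero or one of them has modulus at least $1$. So $\nu_n$ is integral, and $\nu_n(c_k)\ge1$ for $n>k$. Consequently every cluster point of $(\nu_n)$ lies in $\X$, and $\nu_n(b)\to1$ along $D_{\rm fin}(G)$. This is condition (iii) of Theorem \ref{main}.
\end{proof}

The group $\mathbb F_2$ maps onto each symmetric group $S_{n+1}$, which has an irreducible representation of dimension $n$. Since $\J(A/I)\subseteq\J(A)$, we obtain the following.

\begin{corollary}\label{free}
Let $\Gamma$ be a discrete group that maps onto $\mathbb F_2$. For every admissible $\lambda$, there is a positive $a\in C^*(\Gamma)$ with $\|a\|_n=\lambda_n$ for all $n$ and $\|a\|=\sup_n\lambda_n$.
\end{corollary}

\begin{corollary}\label{classes}
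Suppose that the finitely generated group $G$ contains no copy of $\mathbb F_2$ (for instance, $G$ is amenable), or that it has property {\rm(T)}. Then $\Lambda(C^*(G))$ consists of all admissible $\lambda$ with $\Jump(\lambda)\subseteq D(G)$.
\end{corollary}

\begin{proof}
In the first case, we show that $D(G)=D_{\rm fin}(G)$. Let $\pi$ be irreducible of finite dimension $n$. By the Tits alternative \cite{Ti}, $\Gamma=\pi(G)$ is virtually solvable. The identity component of its closure is then a torus, so $\Gamma$ has an abelian normal subgroup $Z$ of finite index. By Clifford's theorem, $\pi=\operatorname{Ind}_H^\Gamma\tau$, where $Z\subseteq H$ and $\tau$ is scalar on $Z$.

The character group of $H$ is a compact abelian Lie group. So there are characters $\theta$ arbitrarily close to $1$ for which $\det(\theta\otimes\tau)=\theta^{\dim\tau}\det\tau$ has finite order. For these, $\theta\otimes\tau$ has finite image, and so does $\operatorname{Ind}_H^\Gamma(\theta\otimes\tau)$. Irreducibility is an open condition, so $n\in D_{\rm fin}(G)$.

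In the second case, finite-dimensional representations are isolated points of the compact space $\hat A$ \cite[Theorem 1.2.5]{BHV}. The set $K$ of all infinite-dimensional ones is therefore compact, and every open set containing $K$ has finite complement. Thus $D(G)$ satisfies Theorem \ref{main}(ii).
\end{proof}

\begin{remark}
Theorem \ref{finite} fails without finite generation. Let $\Gamma=\bigoplus_pH_p$, where $p$ runs over the primes and $H_p$ is a nonabelian group of order $p^3$. For each prime $p$ there is an irreducible representation $\pi_p$ of dimension $p$ with finite image. Any irreducible representation of dimension $p$ is abelian on $H_q$ for $q\neq p$. Along any infinite set of primes, the seminorm $\limsup_p\|\pi_p(\cdot)\|$ therefore defines a commutative quotient and is dominated by $\|\cdot\|_1$. By Theorem \ref{main}(iii), no infinite set of primes belongs to $\J(C^*(\Gamma))$.
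\end{remark}

\section{A Group with Forbidden Jumps}\label{sec:example}

We now show that $D_{\rm fin}(G)$ cannot be replaced by $D(G)$ in Theorem \ref{finite}.

\begin{theorem}\label{counter}
There is a finitely generated group $G$ such that $D(G)$ contains infinitely many primes $p\equiv3\pmod4$, but every $a\in C^*(G)$ satisfies $\|a\|_p=\|a\|_{p-1}$ for all but finitely many of them.
\end{theorem}

For a finite set $X$, let $O(X)$ be the group of orthogonal $X\times X$ matrices with entries in $\Z[1/2]$, and let $E(X)$ be its commutator subgroup. For $B\subseteq X$, we regard $O(B)$ as a subgroup of $O(X)$. By \cite[Section 5.1]{AGR}, $O(X)$ is generated by the signed permutation matrices and by a normalized Hadamard matrix of order $4$ acting on any four coordinates. Equivalently, it is generated by the reflections in the vectors
\begin{equation}\label{roots}
e_x,\qquad e_x-e_y,\qquad e_x+e_y+e_z+e_w\qquad(x,y,z,w\in X\text{ distinct}).
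\end{equation}

Let $n=2m+1\ge9$ and $\Delta=\Spin_n(\Z[1/2])$, taken with respect to the sum of $n$ squares. This form has Witt index at least $3$ over $\mathbb Q_2$. We need the following published results.
\begin{enumerate}
\item[(A)] Every finite-dimensional irreducible complex representation of $\Delta$ is the tensor product of an irreducible rational representation of $\Spin_n(\C)$ and an irreducible representation with finite image (superrigidity, \cite[Chapter VIII, Theorem B]{Ma}).
\item[(B)] $\Delta$ is dense in $\Spin_n(\mathbb R)$, and its profinite completion is $\prod_{q}\Spin_n(\Z_q)$, where $q$ runs over the odd primes (strong approximation \cite[Theorem 7.12]{PlR} and the congruence subgroup property \cite{Kn,PrR}).
\item[(C)] For an odd prime $q$, every nontrivial complex representation of $\Spin_n(\Z/q)$ has dimension at least $q^{m-1}(q^{m-1}-1)$ \cite{LS}.
\item[(D)] The only irreducible representation of $\mathfrak{so}_n(\C)$ that can have prime dimension is the defining one (Gabber's theorem, \cite[Theorem 1.6]{Ka}).
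\end{enumerate}

\begin{lemma}\label{E}
Let $|X|=n\ge9$ be odd.
\begin{enumerate}
\item[(i)] $E(X)$ is finitely generated, perfect, and dense in $SO(n)$.
\item[(ii)] Every irreducible representation of $E(X)$ of prime dimension is equivalent to the defining representation on $\C^X$.
\item[(iii)] If $X$ is covered by a family $\mathcal B$ of $9$-element subsets whose intersection graph is connected, then the groups $E(B)$, $B\in\mathcal B$, generate $E(X)$.
\item[(iv)] There is $r\in\N$ such that, for every $\epsilon>0$, the group $E(X)$ is generated by $r$ elements $g$ with $\|g-1\|<\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that a nontrivial irreducible representation $\tau$ of $\Spin_n(\Z/q^k)$, with $q$ an odd prime, has composite dimension. We may take $k$ minimal. If $k=1$, then
\begin{equation}\label{LS}
\dim\tau\ge q^{m-1}(q^{m-1}-1)>q^m+1
\end{equation}
by (C). If $k\ge2$, the kernel of reduction modulo $q^{k-1}$ is the additive group $\mathfrak{so}_n(\Z/q)$, and the restriction of $\tau$ to it contains a nontrivial character. The group $\Spin_n(\Z/q)$ fixes no nontrivial character of this module. Applying (C) to the permutation representation on the orbit of the character gives \eqref{LS} again. Now $\dim\tau$ divides the order of the group, which is a power of $q$ times $\prod_{j=1}^m(q^{2j}-1)$. All prime factors of this order are at most $q^m+1$, so $\dim\tau$ is composite.

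By (A) and (B), every irreducible representation of $\Delta$ whose dimension is $1$ or a prime is therefore rational. So $\Delta$ is perfect, and its image in $O(X)$ lies in $E(X)$. Conversely, the vectors \eqref{roots} are units in the Clifford algebra over $\Z[1/2]$, and commutators of their products lie in $\Delta$. Hence $E(X)$ is the image of $\Delta$. It has finite index in $O(X)$, which is generated by finitely many involutions. Now (i) follows from (B), and (ii) from (D).

For (iii), let $H$ be the subgroup generated. It contains the alternating groups of the members of $\mathcal B$, which generate the alternating group of $X$. So $H$ contains $E(B)$ for every $9$-element set $B$, and in particular does not depend on $\mathcal B$. Given one of the generating reflections, take for $\mathcal B$ the $9$-element sets containing its support. Each $E(B)$ is then normalized by the reflection. Thus $H$ is normal in $O(X)$. Any two generating reflections lie in a common $O(B)$ with $|B|=9$, so $H$ contains their commutator. Hence $H=E(X)$.

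For (iv), note that the finitely generated infinite linear group $E(X)$ has an element $h$ of infinite order, by Schur's theorem. After passing to a power, $h$ generates a dense subgroup of a torus $T$. By density and the simplicity of $\mathfrak{so}_n$, there are $l_1,\ldots,l_d\in E(X)$ such that the Lie algebras of the tori $l_jTl_j^{-1}$ span $\mathfrak{so}_n$. Given $\epsilon$, choose $k\ge1$ with $\|h^k-1\|<\epsilon$. The $d$ elements $l_jh^kl_j^{-1}$ generate a dense subgroup of $SO(n)$. Multiply each member of a fixed finite generating set of $E(X)$ by an element of this subgroup, so as to bring it within $\epsilon$ of $1$. These products and the $l_jh^kl_j^{-1}$ generate $E(X)$, and their number does not depend on $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $Q=\Z[i]\rtimes\langle i\rangle$ be the group of maps $z\mapsto i^kz+v$ of $\Z[i]$, and let $t\in Q$ be translation by $1$. The irreducible representations of $Q$ have dimension $1$, $2$ or $4$. A subgroup of odd index maps onto $\langle i\rangle$, so it meets $\Z[i]$ in an ideal of the same index. Hence $Q$ has no subgroup of prime index $p\equiv3\pmod4$.

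An odd prime $p$ is a sum of four integer squares in $8(p+1)$ ways. For fixed $M$, only $O(p^{3/4})$ of these have a term at most $M^2$, by the divisor bound. We can therefore choose primes $p_1<p_2<\cdots$, congruent to $3$ modulo $4$, such that
\[
p_j=\sum_{s=1}^4m_{j,s}^2,\qquad m_{1,s}\ge3,\qquad m_{j+1,s}\ge v_j+3,\quad\text{where }v_j=\prod_{s=1}^4m_{j,s}.
\]
The group $Q$ acts on the $p_j$-element set
\[
X_j=\bigsqcup_{s=1}^4\Z[i]/(m_{j,s}).
\]
Let $B_j\subseteq X_j$ consist of the classes of $0$ and $1$ in each of the four parts and the class of $2$ in the first part. The $Q$-translates of this $9$-element set cover $X_j$ and have a connected intersection graph.

By Lemma \ref{E}(iv), there is an $r$, independent of $j$, such that $E(B_j)$ has generators $g_{1,j},\ldots,g_{r,j}$ within $1/j$ of the identity. Put $g_\alpha=(g_{\alpha,j})_j$, and define
\[
L=\langle g_1,\ldots,g_r\rangle,\qquad G=\langle L,Q\rangle\subseteq\Big(\prod_jE(X_j)\Big)\rtimes Q.
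\]
Here $Q$ acts on $E(X_j)$ through permutation matrices. Let $N$ be the subgroup generated by the $Q$-conjugates of $L$, so that $G=N\rtimes Q$. Let $\pi_j$ be the natural representation of $G$ on $\C^{X_j}$. By Lemma \ref{E}(iii), $\pi_j(N)=E(X_j)$. Hence $\pi_j$ is irreducible and $p_j\in D(G)$.

\smallskip
{\it Step 1: $G$ contains each factor $E(X_j)$.} The element $t^{v_j}$ acts trivially on $X_j$, and it moves $B_l$ off itself for every $l>j$. For $x,y\in L$, the commutator $[x,t^{v_j}yt^{-v_j}]$ therefore has $j$th coordinate $[x_j,y_j]$, and its later coordinates are trivial. By induction on $j$, its earlier coordinates can be cancelled within $G$. Since $E(B_j)$ is perfect, $G$ contains $E(B_j)$ as a subgroup of the $j$th factor. Conjugating by $Q$ and using Lemma \ref{E}(iii) gives the claim.

\smallskip
{\it Step 2: Every irreducible unitary representation $\rho$ of $G$ of prime dimension $p\equiv3\pmod4$ is equivalent to $\chi\otimes\pi_j$ for some $j$ and some character $\chi$.}

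Suppose first that $\rho$ is trivial on every factor $E(X_j)$. Fix $x,y\in L$ and $\gamma\in Q$. For each sufficiently large $k$, the sets $B_j$ and $t^k\gamma B_j$ are disjoint for all but finitely many $j$. So $[x,t^k\gamma y\gamma^{-1}t^{-k}]$ lies in $\bigoplus_jE(X_j)$, and $\rho$ kills it. Letting $k\to\infty$ along a sequence with $\rho(t)^k\to1$, we find that $\rho(x)$ commutes with $\rho(\gamma y\gamma^{-1})$. Hence $\rho(N)$ is abelian. By Clifford's theorem, either $\rho|_N$ is a sum of $p$ distinct characters permuted transitively by $Q$, or $\rho|_N$ is scalar. In the first case $Q$ has a subgroup of index $p$, and in the second $\rho|_Q$ is irreducible of dimension $p$. Both are impossible.

So $\rho$ is nontrivial on some factor $E(X_j)$, which is a perfect normal subgroup. The irreducible constituents of the restriction have a common dimension that divides $p$ and is not $1$. The restriction is therefore irreducible, and by Lemma \ref{E}(ii) we may assume that it equals that of $\pi_j$. For $g\in G$, the matrix $\pi_j(g)^{-1}\rho(g)$ then commutes with $E(X_j)$, so it is a scalar $\chi(g)$.

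\smallskip
{\it Step 3: Conclusion.} Suppose that some element of $C^*(G)$ has jumps at infinitely many primes $p\equiv3\pmod4$. By Theorem \ref{main}(iii) and Step 2, there are a positive contraction $b$ with $\|b\|_4<1$, and representations $\rho_j=\chi_j\otimes\pi_j$ for $j$ in an infinite set, such that $\|\rho_j(b)\|\to1$.

Let $C$ be the quotient of $C^*(G)$ defined by the seminorm $\limsup_j\|\rho_j(\cdot)\|$. Each $\rho_j(g_\alpha)$ is within $1/j$ of a scalar, so the $g_\alpha$ are central in $C$. Every irreducible representation of $C$ thus remains irreducible on $Q$, and has dimension at most $4$. Therefore
\[
1=\limsup_j\|\rho_j(b)\|\le\|b\|_4<1,
\]
a contradiction.
\end{proof}

\begin{remark}
We do not know whether $D(G)\in\J(C^*(G))$ for every finitely presented group $G$.
\end{remark}

\end{document}
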